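# Graphs of linear genus: enumeration and the transition from planar behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of labelled $n$-vertex graphs of Euler genus at most $g$, up to a factor $e^{o(n)}$, for all $g=O(n)$, on orientable and non-orientable surfaces. For the uniform random such graph we find the edge density, the leaf density and the law of the small components. We determine its asymptotic probability of being connected for every function $g(n)$. This probability tends to the planar value exactly when $g=o(n)$, and to 1 exactly when $g/n\to\infty$. This locates the phase transition sought by McDiarmid and Saller. The main tool is a new enumeration of high-genus maps by vertices and faces, derived directly from Tutte's equation.

## 1. Introduction

Genus always means Euler genus, and graphs are simple and labelled. Let $\mathcal{OE}^g_n$ (respectively $\mathcal{NE}^g_n$) be the set of graphs on $[n]$ that embed in an orientable (respectively non-orientable) surface of genus at most $g$. The sphere counts as both. We let $\mathcal A$ be one of four classes, with an associated constant $\beta$:

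- $\mathcal A=\mathcal{OE}$ or $\mathcal A=\mathcal{OE}\cap\mathcal{NE}$, with $\beta=2$;
- $\mathcal A=\mathcal{NE}$ or $\mathcal A=\mathcal E:=\mathcal{OE}\cup\mathcal{NE}$, with $\beta=4$.

Let $R_n$ be uniform in $\mathcal A_n^g$, where $g=g(n)$. Its *fragment* is the unlabelled graph left after deleting a largest component. We write whp for "with probability tending to 1".

### Previous results

Giménez and Noy [9] counted planar graphs. Their growth constant is $\gamma\approx27.227$. A random planar graph has about $2.213n$ edges, and is connected with limiting probability $p^*\approx0.963$. The enumeration was extended to fixed genus by Bender and Gao [2] and by Chapuy, Fusy, Giménez, Mohar and Noy [7], and [7] also extends the limit laws.

For growing genus, the best results I know are those of McDiarmid and Saller [13, 14]:

- $|\mathcal A_n^g|=n!\,\gamma^ne^{o(n)}$ holds if $g=o(n/\log^3n)$, and can hold only if $g=o(n/\log n)$.
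- If $g=O(n)$, then $|\mathcal A_n^g|=n!\,g^g\,2^{\Theta(n)}$, and whp $R_n$ has between $n+g$ and $3(n+g)$ edges.
- The probability that $R_n$ is connected has $\limsup\le p^*$ if $g=o(n/\log^3n)$. It has $\liminf<1$ if $g=O(n/\log n)$ is non-decreasing, and it tends to 1 if $g/n\to\infty$.

Their central aim was to find where planar behaviour ends. They asked whether this happens near $n/\log n$, near $n$, or in between. They also asked whether the probability of connectedness is always at least $p^*-o(1)$.

For maps of linear genus, Budzinski and Louf [5, 6] counted orientable triangulations and orientable bipartite maps with prescribed face degrees, up to subexponential factors. See [8, 11] for later work.

### New results

The answers involve one explicit function. For $p,q>0$ with $2p+2q+2\sqrt{pq}<1$, put
$$u=p(1-p-2q),\qquad v=q(1-2p-q),\qquad \delta=\sqrt{(1-2p-2q)^2-4pq},$$
$$S=\delta-4u\operatorname{artanh}\frac{\delta}{1-2q}-4v\operatorname{artanh}\frac{\delta}{1-2p}.\tag{1}$$
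Let $\Omega$ be the set of pairs $(u,v)$ that arise. We regard $S$ as a function on $\Omega$.

Let $C(x,y)$ be the exponential generating function (EGF) of connected planar graphs, with $y$ marking edges. Let $\rho(y)$ be its radius of convergence, and put $\rho=\rho(1)=1/\gamma$ and $\xi=x\,\partial_xC$.

A *network* is a connected graph with two ordered, unlabelled poles that is planar and non-separable once an edge is added between the poles. Let $D$ be the EGF of networks, evaluated at $(\xi,y)$. Explicit equations for $C$ and $D$ are given in [4, 9].

For $y$ near 1 and $0<x<\rho(y)$, let $(r,s)$ be the least positive solution of
$$r=\xi D(1+s)^2,\qquad s=D(1+r)^2.\tag{2}$$
With $\Sigma=(1+r)(1+s)+2r(1+r)+2s(1+s)$, define
$$\Phi(x,y)=\frac vS\quad\text{evaluated at}\quad p=\frac{r(1+r)}\Sigma,\quad q=\frac{s(1+s)}\Sigma.\tag{3}$$

**Theorem 1.** For each $\theta>0$, the equation $\theta x\,\partial_x\log\Phi(x,1)=1$ has a unique solution $x_\theta\in(0,\rho)$. With $x_0=\rho$, the function $\theta\mapsto x_\theta$ is continuous and decreases strictly to 0. If $g/n\to\theta\in[0,\infty)$, then
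$$|\mathcal A_n^g|=n!\,g!\,e^{\Psi(\theta)n+o(n)},$$
where $\Psi(0)=\log\gamma$ and $\Psi(\theta)=\theta\log\big(\beta\Phi(x_\theta,1)\big)-\log x_\theta$ for $\theta>0$.

Put $\kappa_\theta=\theta\,\partial_y\log\Phi(x_\theta,1)$ for $\theta>0$. Let $\kappa_0=-\rho'(1)/\rho\approx2.213$ be the planar edge density.

**Theorem 2.** Let $g/n\to\theta\in[0,\infty)$.

(a) For each $\eta>0$, with probability exponentially close to 1 in $n$, the graph $R_n$ has $(\kappa_\theta\pm\eta)n$ edges and $(x_\theta\pm\eta)n$ leaves.

(b) The fragment of $R_n$ converges in total variation to the law that gives each unlabelled planar graph $H$ probability $e^{-C(x_\theta,1)}x_\theta^{|H|}/\operatorname{aut}H$.

**Corollary 3.**

(a) If $g\log n/n\to c\in[0,\infty)$, then $(|\mathcal A_n^g|/n!)^{1/n}\to e^c\gamma$. The growth constant equals $\gamma$ if and only if $g=o(n/\log n)$.

(b) For every function $g(n)$,
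$$\mathbb P(R_n\text{ is connected})=e^{-C(x_{g/n},1)}+o(1).$$
So this probability is always at least $p^*-o(1)$. It tends to $p^*$ if and only if $g=o(n)$, and to 1 if and only if $g/n\to\infty$.

Thus the growth constant changes at genus $n/\log n$ only through the factor $g!$. The structural transition occurs at linear genus.

These results rest on a theorem about maps, in which loops and multiple edges are allowed. In the *orientable case* we count maps on orientable surfaces, with $g$ even and $\beta=2$. In the *general case* we count maps on all surfaces, with $\beta=4$.

A map with $V$ vertices, $F$ faces and genus $g$ has $m=V+F+g-2$ edges. It has $4m$ flags, on which its automorphisms act freely. A *root* is a marked flag. For $g\ge1$, summing over maps of genus $g$, put
$$Z_g=\sum_M\frac{u^Vv^F}{|\operatorname{Aut}M|},\qquad M_g=\sum_{M\text{ rooted}}u^Vv^F.$$

**Theorem 4.** For $(u,v)\in\Omega$, both $(Z_g/g!)^{1/g}$ and $(M_g/g!)^{1/g}$ tend to $\beta/S(u,v)$. If $V/g$ and $F/g$ have positive finite limits as $g\to\infty$, then the number of rooted maps with these parameters is
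$$g!\,e^{o(g)}\min_{(u,v)\in\Omega}u^{-V}v^{-F}(\beta/S)^g.$$

To my knowledge, this is new both in prescribing $V$ and $F$ and in covering non-orientable surfaces. Growth of this form is predicted in the matrix-model literature, where the role of $S$ is played by an instanton action [12].

**Credit for methods.** Reading the genus from a mean inverse degree is an idea from [5]. The reduction to cores, and cutting along short cycles, adapt the fixed-genus methods of [3, 7]. The variables $r,s$ are those of Mullin and Schellenberg, as used in [4, 9]. The leaf count adapts the pendant-appearance method of [15].

## 2. Preliminaries

We write $X\lesssim Y$ if $X\le cY$ with $c$ independent of $g$. We use the following known results.

**(K1)** [4, 9] The function $\rho(y)$ is analytic near 1. As $x\uparrow\rho(y)$, for some $t=t(y)\in(0,1)$,
$$\xi\uparrow\frac{(1+3t)(1-t)^3}{16t^3},\qquad D\uparrow\frac{3t^2}{(1-t)(1+3t)}.$$

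**(K2)** [1] Rooted planar maps, including the one with no edges, have series $M_0=pq(1-2p-2q)$.

**(K3)** [10] For even $g$, there are $(2g-1)!!/(g+1)$ rooted orientable maps of genus $g$ with $V=F=1$.

**(K4)** [13] There is $c>0$ such that $|\mathcal A_k^k|\ge c^k(k!)^2$ for all $k\geq1$.

**(K5)** [14, 15] For every $g(n)$, the graph $R_n$ is connected with probability at least $1/e$. Its fragment has expected order less than 2 and is planar whp. If $g/n\to\infty$, then $R_n$ is connected whp.

**(K6)** [16] Euler genus and orientable genus are additive over components. For connected graphs they are attained by cellular embeddings. Twisting an edge that borders two distinct faces merges those faces and raises the genus by one. Also $\mathcal E^{g-1}\subseteq\mathcal{NE}^g$.

### The functions $S$ and $\Phi$

The equations for $p,q$ read $p=u+p^2+2pq$ and $q=v+q^2+2pq$. This system has nonnegative coefficients, and its Jacobian has largest eigenvalue $2p+2q+2\sqrt{pq}<1$. Hence $(p,q)$ is its least solution, given by power series with nonnegative coefficients that converge on $\Omega$. The set $\Omega$ is open and closed under decreasing $u$ and $v$. Each ray from the origin leaves $\Omega$ at a point where $\delta=0$.

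Put $a=1-2q$, $b=1-2p$ and $\omega=1-p-q$. Then
$$a^2-\delta^2=4p\omega,\qquad b^2-\delta^2=4q\omega,\qquad \delta\,d\delta=-2(b-q)\,dp-2(a-p)\,dq.$$
It follows that
$$4u\,d\operatorname{artanh}\frac\delta a+4v\,d\operatorname{artanh}\frac\delta b=\frac{a(a-p)+b(b-q)-\delta^2}{\omega}\,d\delta=d\delta.$$
For functions on $\Omega$, a prime denotes $u\partial_u+v\partial_v$. Differentiating (1) now gives
$$\partial_uS=-4\operatorname{artanh}\frac\delta{1-2q},\qquad \partial_vS=-4\operatorname{artanh}\frac\delta{1-2p},\qquad S=\delta+S'.\tag{4}$$
So along each ray $S$ decreases strictly from 1 to 0.

Next put
$$\tau=1-2p-2q,\qquad w=\frac{\tau^2-pq}{\tau^2(\tau+p)(\tau+q)}.$$
Under the substitution (3), we have $\tau=(1+r)(1+s)/\Sigma$ and $\delta^2=\tau\big((1+r)(1+s)-4rs\big)/\Sigma$. Moreover
$$uw=\frac r{(1+s)^2}=\xi D,\qquad vw=\frac s{(1+r)^2}=D.\tag{5}$$

By (K1), at $x=\rho(y)$ the system (2) has the solution
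$$r_*=\frac1{3t},\qquad s_*=\frac{1+3t}{3(1-t)}.$$
Here $4r_*s_*=(1+r_*)(1+s_*)$, so the Jacobian of the right side of (2) has spectral radius 1. By strict convexity there is no smaller solution.

For $x<\rho(y)$, the least solution therefore exists and satisfies $4rs<(1+r)(1+s)$. It increases to $(r_*,s_*)$ as $x\uparrow\rho(y)$. Consequently (3) gives a point of $\Omega$, the function $\Phi$ is positive and analytic, and $\Phi\to\infty$ as $x\uparrow\rho(y)$. As $x\downarrow0$ with $y=1$, we have $(r,s)\to(0,1)$ and $\Phi\to(3/2-2\log2)^{-1}$.

### Two lemmas

For a nonnegative sequence $(b_g)$, write $(b*b)_g=\sum_{h=1}^{g-1}\binom gh^{-1}b_hb_{g-h}$ and $\mu=\limsup b_g^{1/g}$.

**Lemma 5.**

(a) If $0<\mu<\infty$, then for some $\mu_1<\mu$,
$$\sum_{1\le h\le g/2}h\binom gh^{-1}b_hb_{g-h}\lesssim\mu_1^g+\frac1g\max_{h<g}b_h.$$

(b) If $\lambda>0$ and $b_g\lesssim\lambda^g+(b_{g-1}+b_{g-2})/g+(b*b)_g$ for $g\ge3$, then $\mu\le\lambda$.

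*Proof.* (a) Choose $B\ge1$ with $b_h\le B^h$ for all $h\ge1$, and let $\varepsilon=1/(2B)$. Since $\binom gh\ge(g/h)^h$,
$$\sum_{1\le h\le\varepsilon g}h\binom gh^{-1}b_h\le\sum_{h\ge1}\frac{Bh^2}g2^{1-h}\lesssim\frac1g.$$
In the remaining terms, $\binom gh\ge2^{\varepsilon g}$ and $b_hb_{g-h}\le\mu^ge^{o(g)}$.

(b) Rescale so that $\lambda=1$. For a suitable $c$, the series $\sum_{g\ge1} b_gz^g$ is majorised by the solution of $Y=c\big(z/(1-z)+(z+z^2)Y+Y^2\big)$ with $Y(0)=0$. This solution is analytic at 0, so $\mu<\infty$.

Suppose $\mu>1$. By (a) there is $\mu_2\in(1,\mu)$ with $b_g\le\mu_2^g+\frac12\max_{h<g}b_h$ for large $g$. Then $b_g\lesssim\mu_2^g$, a contradiction. ∎

**Lemma 6.** Let $a_g(\mathbf n)\ge0$ be non-decreasing in each coordinate of $\mathbf n\in\mathbb N^d$. Suppose that
$$\frac1g\log\sum_{\mathbf n}a_g(\mathbf n)e^{\mathbf t\cdot\mathbf n}\to\Lambda(\mathbf t)$$
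on an open set, with $\Lambda$ differentiable. Suppose also that $\psi(\nu)=\inf_{\mathbf t}(\Lambda(\mathbf t)-\nu\cdot\mathbf t)$ is attained for every $\nu\in(0,\infty)^d$. Then $g^{-1}\log a_g(\mathbf n)\to\psi(\nu)$ whenever $\mathbf n/g\to\nu\in(0,\infty)^d$.

*Proof.* The upper bound holds because each term is at most the sum.

For the lower bound, let $\mathbf t$ be a minimiser for $(1-\varepsilon)\nu$, so that $\nabla\Lambda(\mathbf t)=(1-\varepsilon)\nu$. By Chernoff's bound, almost all of the sum at $\mathbf t$ comes from indices $(1-\varepsilon)\nu g+o(g)$. There are polynomially many such indices, so one of them has coefficient $\exp\big(g\psi((1-\varepsilon)\nu)+o(g)\big)$. By monotonicity, $a_g(\mathbf n)$ is at least this large. Finally $\psi$ is concave, hence continuous, so we may let $\varepsilon\to0$. ∎

## 3. Maps: proof of Theorem 4

### Step 1. Small weights

There are $(2g-1)!!$ rooted one-vertex maps with $g$ edges in the orientable case, and $2^g(2g-1)!!$ in the general case. Both numbers are at most $\beta^gg!$, and both equal $\beta^gg!\,e^{o(g)}$.

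In any map, delete the $F-1$ edges of a dual spanning tree. They are non-crossing chords in the single remaining face. So they are determined by the positions of their opening and closing ends in a contour word of length $2m$. Repeating this in the dual leaves a one-vertex, one-face map with $g$ edges. The number of rooted maps with parameters $V,F,g$ is therefore at most
$$4m\,\beta^gg!\binom{2m}{V-1}^2\binom{2m}{F-1}^2.\tag{6}$$
Now use $\binom{2m}k\le\varepsilon^{-k}(1+\varepsilon)^{2m}$ and sum over $V$ and $F$. For each $\lambda>\beta$, this gives
$$M_g(u,v)\lesssim\lambda^gg!\quad\text{for all sufficiently small }u,v.\tag{7}$$

Conversely, there are $\beta^gg!\,e^{o(g)}$ rooted maps of genus $g$ with $V=F=1$. In the orientable case this is (K3). In the general case, (6) shows that almost all rooted one-vertex maps with $g$ edges have at most $k=g/\sqrt{\log g}$ faces. Each of these becomes a one-face map after twisting fewer than $k$ edges, and $\sum_{i<k}\binom gi=e^{o(g)}$. Hence
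$$Z_g(u,v)\ge\beta^gg!\,e^{-o(g)}\quad\text{for all fixed }u,v>0.\tag{8}$$

### Step 2. Tutte's equation

Let $W_g(z)=\sum_jW_{g,j}z^j$ count rooted maps of genus $g$ with weight $u^Vv^{F-1}$, where $j$ is the degree of the root face. Thus $M_g=vW_g(1)$.

A root face of degree $j$ can be split by a new root edge so that the new root face has any degree $1,\dots,j+1$, each in one way. So $W_{g,k}\ge v\sum_{j\ge k-1}W_{g,j}$ for $k\ge1$. This gives
$$\sum_j(j+1)W_{g,j}\le\frac{W_g(1)}v,\qquad \sum_{j>k}W_{g,j}\le(1-v)^kW_g(1).\tag{9}$$

Deleting the root edge gives
$$W_0=u+z^2W_0^2+vz\frac{W_0(1)-zW_0}{1-z},$$
$$W_g=2z^2W_0W_g+vz\frac{W_g(1)-zW_g}{1-z}+N_g\qquad(g\ge1).$$
Here $N_g(z)$ has nonnegative coefficients and $N_g(0)=0$. It counts three kinds of root edge:

- a bridge between two maps of positive genus;
- an edge whose deletion lowers the genus by 1, which can be reinserted in $j+1$ ways in a root face of degree $j$;
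- an edge whose deletion lowers the genus by 2, which can be reinserted in at most $4m$ ways in a map with $m$ edges.

By (9), with $M_{-1}=0$, we have locally uniformly on $\Omega$
$$N_g(1)\lesssim\sum_{h=1}^{g-1}M_hM_{g-h}+M_{g-1}+gM_{g-2}+M_{g-2}'.\tag{10}$$

Put $P(z)=1-z+vz^2-2z^2(1-z)W_0(z)$. For $g\ge1$ the equation becomes
$$P(z)W_g(z)=zM_g+(1-z)N_g(z).\tag{11}$$
The planar equation and (K2) give
$$\begin{aligned}P(z)^2&=(1-z+vz^2)^2-4z^2(1-z)\big(u(1-z)+zM_0\big)\\&=\big(1-(1-q)z\big)^2\big((1-qz)^2-4p\omega z^2\big).\end{aligned}$$
Hence $P$ decreases from 1 to $v$ on $[0,1]$. The substitution $1/z=q+\sigma+p\omega/\sigma$ yields
$$\int_0^1\frac{dz}{P(z)}=\int_\omega^\infty\frac{d\sigma}{\sigma^2-(1-2q)\sigma+p\omega}=\frac2\delta\operatorname{artanh}\frac\delta{1-2p}=-\frac{\partial_vS}{2\delta}.\tag{12}$$

### Step 3. A differential identity

A face of degree $j$ contains $2j$ flags. So, wherever the series converge, (11) and (12) give
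$$2v\,\partial_vZ_g=v\int_0^1W_g(z)\frac{dz}z=-\frac{v\,\partial_vS}{2\delta}M_g+\eta_g(u,v),$$
where
$$\eta_g(u,v)=v\int_0^1\frac{(1-z)N_g(z)}{zP(z)}\,dz\in[0,N_g(1)].$$
By duality the same holds with $u$ and $v$ exchanged. Add the two identities, and use $M_g=4\big(Z_g'+(g-2)Z_g\big)$ and $S=\delta+S'$. The result is
$$SZ_g'+(g-2)S'Z_g=E_g,\qquad E_g:=\frac\delta2\big(\eta_g(u,v)+\eta_g(v,u)\big)\ge0.\tag{13}$$
The term $E_g$ also satisfies the bound (10).

Fix $(u,v)\in\Omega$ and work on the ray $(e^tu,e^tv)$, which lies in $\Omega$ for $t<t_c$. On this ray the prime is $d/dt$.

All the series converge on $\Omega$, by induction on $g$. Indeed, convergence in lower genus makes $E_g$ analytic. By (7), the linear equation (13) holds for very negative $t$, so it continues $Z_g$ analytically to all $t<t_c$. Since $Z_g$ is a power series in $e^t$ with nonnegative coefficients, Pringsheim's theorem gives convergence.

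### Step 4. Lower bound

By (13), $S^{g-2}Z_g$ is non-decreasing in $t$. With (8), this gives
$$\liminf_{g\to\infty}\,(Z_g(0)/g!)^{1/g}\ge\beta S(t_0)/S(0)$$
for every $t_0<0$. Now let $t_0\to-\infty$, so that $S(t_0)\to1$.

### Step 5. Upper bound

Fix $\lambda>\beta$ and $t_0<0<t_1<t_c$, with $t_0$ so negative that (7) holds there. On $[t_0,t_1)$ put $\phi=S-S(t_1)\in(0,1)$, and define
$$b_g=\sup_{[t_0,t_1)}\frac{M_g\phi^g}{g!},\qquad e_g=(b*b)_g+\frac{b_{g-1}+b_{g-2}}g.$$

Let $g\ge3$ and $\varepsilon=\phi(t)/(g\max_{[t_0,t_1]}|S'|)$. Then $\phi(t+\varepsilon)\ge(1-1/g)\phi(t)$. Since $M_{g-2}$ is convex in $t$,
$$M_{g-2}'(t)\le\frac{M_{g-2}(t+\varepsilon)}\varepsilon\lesssim g\,(g-2)!\,b_{g-2}\,\phi(t)^{1-g}.$$
So (10) gives $E_g\phi^g/g!\lesssim e_g$, uniformly on the interval.

Let $Y=Z_g\phi^g/g!$. By (13), and since $1/\phi-1/S\ge S(t_1)$,
$$Y'=-|S'|\Big(\frac g\phi-\frac{g-2}S\Big)Y+\frac{E_g\phi^g}{S\,g!}\le-cgY+O(e_g)$$
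for some $c>0$. Hence $Y\le Y(t_0)+O(e_g/g)$.

Equation (13) also gives $M_g\lesssim gZ_g+E_g$. Since $gZ_g\le M_g$, we obtain
$$b_g\lesssim gY(t_0)+e_g\lesssim\lambda^g+e_g.$$
By Lemma 5(b), $\limsup(M_g(0)/g!)^{1/g}\le\lambda/\phi(0)$. Let $\lambda\downarrow\beta$ and $t_1\uparrow t_c$, so that $\phi(0)\to S(0)$. As $Z_g\le M_g$, this proves the first assertion of Theorem 4.

The second assertion follows from Lemma 6. The counts are monotone in $V$ and $F$, since we can add a pendant root edge or an empty root loop. The minimum is attained, since $u,v,S\le1$ on $\Omega$ and $uvS\to0$ at its boundary. ∎

## 4. Cores

Let $M$ be a map of genus at least 2. Its radial quadrangulation $Q(M)$ has a black vertex for each vertex of $M$, a white vertex for each face, an edge for each corner, and a face for each edge. This is the standard bijection between maps and properly two-coloured quadrangulations. The universal cover of the surface is the plane, and we write $\widetilde M$ and $\widetilde Q$ for the lifts.

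A *region* is a finite nonempty set $X$ of faces of $\widetilde Q$. Its boundary $\partial X$ is the set of edges with exactly one side in $X$. This is a nonempty edge-disjoint union of cycles, and
$$|\partial(X\cup Y)|+|\partial(X\cap Y)|\le|\partial X|+|\partial Y|.\tag{14}$$
Regions with $|\partial X|\le4$ have bounded size, because there are finitely many cycles of length at most 4 up to deck transformations. No region is fixed by a nontrivial deck transformation, because the deck group is torsion-free and acts freely.

Call a map a *core* if every region has $|\partial X|\ge4$, with equality only for single faces.

**Lemma 7.** Every map $M$ of genus at least 2 has an associated core $K$ on the same surface, with the following properties.

(a) $Q(K)$ is a subgraph of $Q(M)$.

(b) $M$ arises from $K$ by replacing each edge with a non-separable planar map minus its root edge, and then inserting planar maps in the corners.

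(c) For each core $K$ and each $(u,v)\in\Omega$,
$$\sum_{M\text{ with core }K}\frac{u^{V(M)}v^{F(M)}}{|\operatorname{Aut}M|}=\frac{u^{V(K)}v^{F(K)}w^{m(K)}}{|\operatorname{Aut}K|}.$$

*Proof.* Call a region with $|\partial X|=2$ a *digon*. If two digons share a face, their union is a digon by (14). The same clearly holds for disjoint digons that share a boundary edge. So the maximal digons share no face or edge, and they project to discs in the surface. Collapse each of these discs to an edge.

The new cover has no digon. By (14), its maximal regions with $|\partial X|=4$ partition its faces, and each is the inside of a 4-cycle. Their interiors project to disjoint open discs. Emptying these discs gives the quadrangulation of a core $K$, and (a) holds.

Conversely, start from a core. Fill each face of $Q(K)$ with any simple quadrangulation of a 4-gon. This creates no 2-cycle in the cover, since each new edge has an end inside its filling. A maximal region with $|\partial X|=4$ is then a union of fillings, so it is a single filling.

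Next, open any edges into digons and fill these arbitrarily. A maximal digon contains no old face, since otherwise its old faces would have formed a digon before the opening. So the maximal digons are exactly the inserted ones. The reduction therefore recovers $K$ and all the fillings.

Under the radial bijection, fillings of a 4-gon are rooted non-separable planar maps with at least two edges. Fillings of an edge are rooted planar maps. This gives (b).

The fillings of an edge have total weight $B=M_0/(uv)$. Let $J$ be the total weight of the fillings of a face, including those of its inner edges. Decomposing a planar map at its root block gives
$$B=1+(u+v)B^2+uvB^4J.$$
With (K2), this yields $B^2J=w$. As $Q(K)$ has $m$ faces and $2m$ edges, its fillings have total weight $w^m$. Rooted cores with fillings correspond bijectively to maps with a marked flag of their core. Dividing by $4m(K)$ gives (c). ∎

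We next prove a local form of Tutte's description of the faces of a 3-connected planar graph. Let $K$ be a core, let $K_0$ be its underlying simple graph, and let $L\ge4$.

A vertex $a$ of $K$ is *regular* if every face at $a$ has degree at most $L$, and every closed walk from $a$ in $Q(K)$ of length at most $2L$ is contractible.

A vertex $b$ *has a wheel* if it has degree at least 3, it meets no loop or multiple edge, and its faces are bounded by cycles which, with $b$ removed, concatenate to a cycle. This last cycle is the *link* of $b$.

**Lemma 8.** Let $a$ be regular.

(a) Every vertex on a face at $a$ has a wheel.

(b) The boundaries of the faces at $a$ are exactly the induced cycles $\Gamma$ of $K_0$ through $a$ such that $|\Gamma|\le L$ and $K_0-\Gamma$ is connected.

*Proof.* By the definition of a core, $\widetilde Q$ is simple, has minimum degree at least 3, and its 4-cycles are exactly its face boundaries. In particular it contains no $K_{2,3}$.

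It follows that $\widetilde K$ is simple and its faces are bounded by induced cycles. Two faces with two common vertices meet in exactly an edge. So every vertex of $\widetilde K$ has a wheel. Since $a$ is regular, the ball of radius 4 in $\widetilde Q$ about a lift of $a$ projects injectively. This gives (a).

It also shows that the boundary $\Gamma$ of a face at $a$ is an induced cycle. For $b\in\Gamma$, the link of $b$ minus $\Gamma$ is a path containing all neighbours of $b$ outside $\Gamma$. For consecutive $b,b'\in\Gamma$, these two paths meet at any third vertex of the other face on $bb'$. Hence $K_0-\Gamma$ is connected.

Conversely, let $\Gamma$ be a cycle as in (b). Each edge of $K$ is homotopic to a path of length 2 in $Q(K)$. So $\Gamma$ is contractible and separates the surface. All vertices outside $\Gamma$ lie on one side, and so do all the other edges at $a$. On the opposite side there is a face at $a$ with all its vertices on $\Gamma$. Since $\Gamma$ is induced, it is the boundary of this face. ∎

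## 5. From maps to graphs

Let $e(G)$ be the number of edges of $G$. For a fixed integer $g$, put
$$A_g(x,y)=\sum_n\frac{x^n}{n!}\sum_{G\in\mathcal A_n^g}y^{e(G)}.$$

**Proposition 9.** For $y$ near 1 and $0<x<\rho(y)$, we have $(A_g(x,y)/g!)^{1/g}\to\beta\Phi(x,y)$ as $g\to\infty$.

Since $\mathcal E^{g-1}\subseteq\mathcal{NE}^g$, it suffices to treat $\mathcal{OE}$ and $\mathcal E$. Fix $x,y$, and let $(u,v)$ be given by (3). By (5), a core of genus $g$ satisfies $\xi^VD^m=v^{g-2}u^Vv^Fw^m$. Summing over cores of genus $g$, Lemma 7(c) gives
$$\sum_K\frac{\xi^VD^m}{|\operatorname{Aut}K|}=v^{g-2}Z_g,\qquad\sum_{K\text{ rooted}}\xi^VD^m\le v^{g-2}M_g.\tag{15}$$

### Upper bound

Let $G_h$ be the EGF of connected graphs whose minimum genus, in the relevant sense, is $h$.

Suppose a graph has a cellular embedding of genus $h\ge2$. By Lemma 7(b), it arises from a core by replacing edges with networks, and then vertices with rooted connected planar graphs. So (15) gives $G_h\le v^{h-2}M_h$ for $h\ge2$. A connected graph of Euler genus 1 has a cellular embedding of genus 2, obtained by twisting an edge. So $G_1$ is finite too.

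By additivity of genus, $A_g=e^{C(x,y)}\sum_{j\le g}\alpha_j$, where
$$\sum_j\alpha_jz^j=\exp\sum_{h\ge1}G_hz^h$$
as formal series. Differentiating gives $j\alpha_j=\sum_hhG_h\alpha_{j-h}$. Since $G_h\le\alpha_h$, we obtain
$$\alpha_j\le G_j+\sum_{h=1}^{j-1}\alpha_h\alpha_{j-h}.$$
Apply Theorem 4 and Lemma 5(b), with $b_j=\alpha_j/j!$. This gives $\limsup(A_g/g!)^{1/g}\le\beta v/S=\beta\Phi$.

### Typical cores are locally planar

Put $b_g=Z_g/g!$, and call $g$ a *record* if $b_g\ge b_h$ for all $1\le h\le g$. By Theorem 4, and since $\beta/S>1$, every large $g$ has a record $h\le g$ with $h=g-o(g)$.

Take $L=\lfloor\sqrt{\log g}\rfloor$. Call a core of genus $g$ *good* if:

- it has at most $g^2$ edges;
- all its vertex and face degrees are at most $\log^2g$;
- at most $g/\log^5g$ of its vertices are not regular.

**Lemma 10.** Choose a map $M$ of genus $g$ with probability proportional to $u^Vv^F/|\operatorname{Aut}M|$. As $g\to\infty$ through records, the core of $M$ is good whp.

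*Proof.* For small $\varepsilon>0$, Theorem 4 gives $\mathbb E e^{\varepsilon m}=e^{O(g)}$. So $\mathbb E m^2\lesssim g^2$ and $M_g\lesssim gZ_g$, whether or not $g$ is a record. By (9) and duality, the expected number of vertices of $Q(M)$ of degree greater than $k$ is $O(ge^{-ck})$, for some $c>0$.

Consider a non-contractible cycle of length $2\ell$ in $Q(M)$. Cut along it, and cap each hole with a new white vertex joined to the black vertices on its boundary. We obtain the radial quadrangulations of one of the following:

- a map of genus $g-1$, with one cap;
- a map of genus $g-2$, with two caps;
- two maps of positive genera summing to $g$, with one cap each.

A marked flag in each cap suffices to reverse the operation, and the weight changes by a factor $e^{O(\ell)}$. So the expected number of such cycles is at most
$$\frac{e^{O(\ell)}}{Z_g}\Big(gZ_{g-1}+g^2Z_{g-2}+g\sum_{1\le h\le g/2}hZ_hZ_{g-h}\Big).$$
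For a record $g$, this is at most $e^{O(\ell)}$ by Lemma 5(a).

By Markov's inequality, the following hold whp. First, $m\le g^2$ and all degrees in $Q(M)$ are at most $\log^2g$. Second, at most $ge^{-cL/2}$ of these degrees exceed $L$. Third, at most $\sqrt g$ cycles of length at most $2L$ are non-contractible. These bounds pass to the subgraph $Q(K)$.

A non-contractible closed walk contains a non-contractible cycle. So each non-regular vertex is adjacent in $Q(K)$ to a vertex of degree above $L$, or lies within distance $2L$ of one of these cycles. The number of such vertices is at most
$$ge^{-cL/2}\log^2g+2L\sqrt g\,(\log^2g)^{2L+1}=o(g/\log^5g).\qquad∎$$

### Lower bound

Let $g$ be a large record. Let $K$ be a good rooted core of genus $g$, with vertices labelled $1,\dots,V$. Let $I$ be its set of non-regular vertices, enlarged if necessary to have three elements. Form $K^+$ from $K_0$ by adding vertices $V+1,V+2,V+3$, each joined to all of $I$.

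The graph $K^+$ contains $K_{3,3}$, so it is non-planar. By adding a handle for each new edge, it embeds in genus at most
$$g^+=g+\lfloor6g/\log^5g\rfloor,$$
and orientably if $K$ is orientable. Also $e(K^+)=m(K)+o(g)$.

**The graph $K^+$ is 3-connected.** Delete a set $T$ of at most two vertices. What remains of $I$ and of the three new vertices lies in one component. Suppose there is another component $X$. All its vertices are regular, so each $b\in T$ adjacent to $X$ has a wheel.

The link of $b$ minus $T$ is connected and meets $X$, so it lies in $X$. If the other vertex of $T$ is on this link, then it too is adjacent to $X$. So $X$ together with its neighbours is closed under adjacency in $K_0$, and is therefore all of $K_0$. This forces $I\subseteq T$, a contradiction.

**Each $K^+$ arises at most $e^{o(g)}$ times.** The graph $K^+$ determines $K_0$ and $I$. By Lemma 8 it determines every face with a vertex outside $I$, and these faces use no loops or multiple edges.

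Every other face uses only edges with both ends in $I$. There are at most $k=g/\log^3g$ such edges. Listing these edges, the boundary walks of these faces, and the root determines $K$. There are $g^{O(k)}=e^{o(g)}$ possible lists.

Each rooted core has $V!$ labellings. So Lemma 7(c), Lemma 10 and (15) give
$$\sum_H\frac{\xi^{|H|}D^{e(H)}}{|H|!}\ge e^{-o(g)}v^{g-2}Z_g=g!\,(\beta\Phi)^ge^{-o(g)},\tag{16}$$
where $H$ ranges over the 3-connected non-planar graphs in $\mathcal A^{g^+}$.

Replace each edge of $H$ by a network, and then each vertex by a rooted connected planar graph. The result is a connected graph that embeds in the same surface. It has exactly one non-planar block, whose only non-planar 3-connected component is $H$. By uniqueness of Tutte's decomposition [17], the construction is injective. So (16) is a lower bound for the EGF of connected graphs in $\mathcal A^{g^+}$.

Finally, let $g$ be any large integer. Choose a record $h\le g-g/\log^2g$ with $h=g-o(g)$, and put $k=g-h^+\ge1$. By (K4) and (K5), the connected graphs in $\mathcal A_k^k$ contribute at least $k!\,e^{-O(k)}$ to the EGF, since they have $O(k)$ edges. Taking disjoint unions gives
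$$A_g\ge h!\,k!\,(\beta\Phi)^ge^{-o(g)}.$$
Since $k=o(g)$ and $g-h-k=O(g/\log^5g)$, we have $h!\,k!=g!\,e^{-o(g)}$. This proves Proposition 9. ∎

## 6. Proofs of the main results

Write $a(n,g)=|\mathcal A_n^g|/n!$. This is non-decreasing in $n$, because a new vertex can be added as an isolated vertex or as a leaf.

### Proof of Theorem 1

By Proposition 9, the function $\Lambda(t)=\log(\beta\Phi(e^t,1))$ is a limit of convex functions, so it is convex. By Section 2 it is analytic, has a finite limit at $-\infty$, and tends to $\infty$ as $t\uparrow\log\rho$. Its derivative is therefore an increasing bijection onto $(0,\infty)$.

This gives the assertions about $x_\theta$. Lemma 6, applied to $a(n,g)/g!$, gives the formula when $\theta>0$.

Now let $g=o(n)$. For every $x<\rho$,
$$a(n,g)\le x^{-n}A_g(x,1)\le x^{-n}g!\,e^{o(n)}.$$
Letting $x\uparrow\rho$ gives the upper bound.

For the lower bound we may assume $g\ge1$. Take the disjoint union of a connected planar graph on $n-g$ vertices and a connected graph of $\mathcal A^g$ on $g$ vertices. By (K4) and (K5),
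$$a(n,g)\ge e^{-2}a(n-g,0)\,a(g,g)\ge\gamma^ng!\,e^{-o(n)}.\qquad∎$$

### Proof of Theorem 2

Write $x=x_\theta$.

**Edges.** For any $z<\rho(y)$,
$$\mathbb E\,y^{e(R_n)}\le\frac{z^{-n}A_g(z,y)}{a(n,g)}.$$
Take $z=x$ if $\theta>0$, and let $z\uparrow\rho(y)$ if $\theta=0$. For $y$ near 1, this gives
$$\limsup_{n\to\infty}\frac1n\log\mathbb E\,y^{e(R_n)}\le\begin{cases}\theta\log\big(\Phi(x,y)/\Phi(x,1)\big),&\theta>0,\\ \log\big(\rho/\rho(y)\big),&\theta=0.\end{cases}$$
The right side vanishes at $y=1$ and has derivative $\kappa_\theta$ there. Chernoff's bound now gives both tails.

**Leaves.** The function $\lambda\mapsto\lambda\Psi(\theta/\lambda)$ has derivative $-\log x$ at $\lambda=1$. Let $k=\lfloor\varepsilon n\rfloor$. By Theorem 1,
$$\lim_{\varepsilon\downarrow0}\lim_{n\to\infty}\Big(\frac{a(n\pm k,g)}{a(n,g)}\Big)^{1/k}=x^{\mp1}.\tag{17}$$

Let $\ell$ be the number of leaves of $R_n$, and let $0<\eta<x$. Deleting an ordered list of $k$ leaves shows that the $k$th factorial moment of $\ell$ is at most $n^ka(n-k,g)/a(n,g)$. Hence
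$$\mathbb P\big(\ell\ge(x+\eta)n\big)\le(x+\eta-\varepsilon)^{-k}\,\frac{a(n-k,g)}{a(n,g)}.$$

For the other tail, take a graph with $\ell\le(x-\eta)n$. There are $\binom{n+k}kn^k$ ways to choose $k$ labels from $[n+k]$, copy the graph in order onto the other labels, and attach the chosen vertices as leaves. The result has at most $\ell+2k$ leaves, so it arises at most $\big((x-\eta)n+2k\big)^k/k!$ times. Hence
$$\mathbb P\big(\ell\le(x-\eta)n\big)\le(x-\eta+2\varepsilon)^k\,\frac{a(n+k,g)}{a(n,g)}.$$
By (17), both bounds are exponentially small once $\varepsilon$ is small enough. This proves (a).

**The fragment.** We have the exact identity $\mathbb E\ell=(n-1)\,a(n-1,g)/a(n,g)$. So (a) gives $a(n-1,g)/a(n,g)\to x$. This holds for every sequence with $g/n\to\theta$, so $a(n-k,g)/a(n,g)\to x^k$ for each fixed $k$.

Let $H_1,\dots,H_j$ be non-isomorphic connected planar graphs, and let $X_i$ count the components of $R_n$ isomorphic to $H_i$. Adding or deleting planar components does not affect embeddability. The joint factorial moments are therefore
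$$\mathbb E\prod_i(X_i)_{k_i}=\frac{a\big(n-\sum_ik_i|H_i|,\,g\big)}{a(n,g)\prod_i(\operatorname{aut}H_i)^{k_i}}\longrightarrow\prod_i\Big(\frac{x^{|H_i|}}{\operatorname{aut}H_i}\Big)^{k_i}.$$
So the $X_i$ converge to independent Poisson variables with means $x^{|H_i|}/\operatorname{aut}H_i$. Over all connected planar graphs, these means sum to $C(x,1)$. By (K5), the fragment is planar whp and its order is tight. This proves (b). ∎

### Proof of Corollary 3

(a) Here $g=o(n)$ and $g!=e^{cn+o(n)}$, so Theorem 1 gives the limit $e^c\gamma$. The necessity of $g=o(n/\log n)$ for growth constant $\gamma$ is in [13].

(b) Every subsequence has a further subsequence along which $g/n\to\theta\in[0,\infty]$. If $\theta$ is finite, apply Theorem 2(b) to the empty graph. If $\theta=\infty$, apply (K5) and note that $x_{g/n}\to0$. The remaining statements hold because $e^{-C(x_\theta,1)}$ increases strictly and continuously from $p^*$ to 1. ∎

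Two questions are not addressed here: the subexponential factor in Theorem 1, and enumeration to the same precision when $g/n\to\infty$.
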